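\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\he}{\tilde{\mathbf{h}}_e}
\newcommand{\gee}{\tilde{\mathbf{g}}_e}
\newcommand{\wh}{\hat{\mathbf{w}}}
\allowdisplaybreaks[3]

\begin{document}

\title{Robust Secure Transmission in MISO Channels: An Exact Convex Solution and a Sharp One-Bit Gap to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers worst-case secrecy rate maximization for multiple-input single-output (MISO) wiretap channels with artificial noise and cooperative jamming. Earlier solutions impose a zero-forcing constraint, alternate between subproblems, or search over a sequence of semidefinite programs (SDPs). We show that the joint problem has an exact convex form. For norm-bounded channel mismatch, a single SDP gives the globally optimal beamformer, jamming covariance and power allocation, under individual or global power constraints and for any number of multi-antenna eavesdroppers. We then compare the optimal rate $R$ with the compound secrecy capacity $C$, which allows arbitrary codes. For direct transmission and any compact uncertainty set, we prove that $R\le C\le\log_2(1+2^R)$. A non-Gaussian code shows that the upper bound is asymptotically attained at every integer value of $2^R$, so the supremum of $C-R$ is exactly one bit. For spherical mismatch, we find the capacity exactly under an explicit condition, and to within $O(1/P)$ at high power $P$. A power-independent gap is also obtained for a helper that can jam the eavesdropper while nulling the legitimate receiver.
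\end{abstract}

\section{Introduction}

A transmitter with several antennas can protect a message by steering it away from an eavesdropper and by masking whatever leaks with noise. Both measures depend on channel state information (CSI) for the eavesdropper, which is rarely accurate. It is therefore natural to seek designs that are secure for every channel near a given estimate, and to ask how close they come to the fundamental limit.

The wiretap channel goes back to Wyner \cite{Wyner}, and its scalar Gaussian version was solved in \cite{LH}. For a MISO channel with one eavesdropper and perfect CSI, beamforming achieves the secrecy capacity \cite{KW}. Artificial noise (AN) was proposed in \cite{GN}. Huang and Swindlehurst \cite{HS} studied norm-bounded mismatch for direct transmission (DT) and for cooperative jamming (CJ) by a helper. They reduced the DT problem without AN to a quasiconvex program. This problem can also be solved by one SDP \cite{LM11} or explicitly \cite{LP}. For CJ, they required the jamming signal to vanish at the legitimate receiver. Under a global power constraint they alternated between covariance design and geometric programming, with numerical evidence for global optimality.

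Removing this zero-forcing (ZF) constraint couples the signal and noise covariances. The closest result known to us is that of Li and Ma \cite{LM13}. For an AN-aided transmitter and several multi-antenna eavesdroppers, they proved that beamforming is optimal and reduced the robust problem to a one-dimensional search, with an SDP at each point. The search is carried out by uniform sampling or golden section. For helpers, a one-dimensional search is used in \cite{ZCW} and alternating approximations in \cite{Chu}. Unimodality of such searches has been argued for in some related relay models \cite{ZCW,Xing}, but we know of no search-free convex formulation of the joint problem.

These designs all assume Gaussian inputs. Without that assumption, the limit is the secrecy capacity of a compound wiretap channel \cite{Liang}, which is unknown in general. Schaefer and Loyka \cite{SL} determined it for a class of uncertainty sets that admit a saddle point, including an eavesdropper whose channel lies in a ball centered at zero. A multi-antenna model with rank-one channel means is treated by a saddle-point argument in \cite{Abd}. A ball around a nonzero estimate need not have a saddle point, as we will see.

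In this paper, we first solve the Gaussian design problem with no ZF constraint and no search. The region of signal to interference-plus-noise ratios (SINRs) at the receiver and the eavesdropper turns out to be convex, and the problems of \cite{HS} and the worst-case problem of \cite{LM13} each become one SDP (Propositions \ref{p:convex} and \ref{p:sdp}). We then drop the Gaussian assumption. For DT, the optimal design is within $\log_2(1+2^{-R})\le1$ bits of capacity for every uncertainty set and every power, and the one bit cannot be reduced (Propositions \ref{p:gap} and \ref{p:tight}). Propositions \ref{p:helper}--\ref{p:high} treat the helper and spherical mismatch. We do not obtain the exact capacity for every ball, and we show that it is not always equal to $R$.

Section \ref{s:model} sets up the model, and Section \ref{s:cj} gives the convex solution. Section \ref{s:cap} bounds the gap to capacity, and Section \ref{s:ball} specializes to spherical mismatch. Examples follow in Section \ref{s:ex}, and Section \ref{s:con} concludes.

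Throughout, logarithms have base two, $(\cdot)^H$ is the conjugate transpose, $\|\cdot\|$ is the Euclidean norm on vectors, $\diag(\cdot)$ forms a block-diagonal matrix, and $\bv A\preceq\bv B$ means that $\bv B-\bv A$ is positive semidefinite.

\section{System Model}\label{s:model}

\subsection{Direct Transmission and Cooperative Jamming}

Alice sends $\bv x\in\mathbb C^{N_a}$ and the Helper sends $\bv z\in\mathbb C^{N_h}$. DT is the case $N_h=0$. Bob has one antenna and Eve has $N_e$, and they observe
\begin{equation}
y_b=\bv b\bv t+n_b,\qquad \bv y_e=\bv E\bv t+\bv n_e,
\end{equation}
where $\bv t=[\bv x;\bv z]$, $\bv b=[\bv h_b,\bv g_b]$ and $\bv E=[\bv H_e,\bv G_e]$. The noise entries are independent $\mathcal{CN}(0,1)$ variables. When $N_e=1$ we write $\bv h_e,\bv g_e$ for $\bv H_e,\bv G_e$.

In a Gaussian design, $\bv x$ is the sum of an information signal with covariance $\bv Q_x$ and AN with covariance $\bv Q_a$, and $\bv z$ is noise with covariance $\bv Q_z$. The three are independent. Put $\bv Q_s=\diag(\bv Q_x,\bv 0)$ and $\bv Q_n=\diag(\bv Q_a,\bv Q_z)$. Let $\mathcal N$ be the cone of allowed $\bv Q_n$. It consists either of all positive semidefinite matrices of this form or, as in \cite{HS}, of those with $\bv Q_a=\bv 0$. The power constraints are
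\begin{equation}\label{e:power}
\tr[\bv\Phi_l(\bv Q_s+\bv Q_n)]\le P_l,\qquad l=1,\dots,L,
\end{equation}
with $P_l>0$, $\bv\Phi_l\succeq\bv0$ and $\sum_l\bv\Phi_l\succ\bv0$. A global constraint has $\bv\Phi_1=\bv I$. Individual constraints have $\bv\Phi_1=\diag(\bv I,\bv0)$ and $\bv\Phi_2=\diag(\bv0,\bv I)$.

\subsection{Channel Mismatch}

Eve's channel lies in an arbitrary nonempty compact set $\mathcal U$. Several non-colluding eavesdroppers are modeled by the union of their sets, with zero rows added where needed. The main example is
\begin{equation}\label{e:ball}
\mathcal U=\{[\tilde{\bv H}_e+\bv\Delta_h,\ \tilde{\bv G}_e+\bv\Delta_g]:\ \|\bv\Delta_h\|\le\epsilon_h,\ \|\bv\Delta_g\|\le\epsilon_g\},
\end{equation}
in the spectral or the Frobenius norm.

Bob's channel lies in $\mathcal B=\mathcal H_b\times\mathcal G_b$, a product of nonempty compact convex sets. We assume that
\begin{equation}\label{e:assume}
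\mathcal H_b\text{ is a single point, or }\bv Q_a=\bv0\text{ throughout }\mathcal N.
\end{equation}
The model of \cite{HS} satisfies both alternatives, and that of \cite{LM13} satisfies the first. Define the worst-case SINRs
\begin{align}
\gamma_b&=\min_{\bv b\in\mathcal B}\frac{\bv b\bv Q_s\bv b^H}{1+\bv b\bv Q_n\bv b^H},\\
\gamma_e&=\max_{\bv E\in\mathcal U}\det\!\big(\bv I+(\bv I+\bv E\bv Q_n\bv E^H)^{-1}\bv E\bv Q_s\bv E^H\big)-1.
\end{align}
The optimal worst-case secrecy rate is
\begin{equation}\label{e:R}
R=\max_{\bv Q_x\succeq\bv0,\ \bv Q_n\in\mathcal N,\ \eqref{e:power}}\ \log\frac{1+\gamma_b}{1+\gamma_e}.
\end{equation}
The maximum exists by compactness, and $R\ge0$.

\section{Robust Cooperative Jamming}\label{s:cj}

\subsection{Convexity of the Joint Problem}

Let $\mathcal S$ be the set of pairs $(\xi,\eta)$, $\xi,\eta\ge0$, for which some feasible design has $\gamma_b\ge\xi$ and $\gamma_e\le\eta$. The key step is to absorb Bob's receive gain into the transmit variables. This leaves Eve's SINR unchanged and makes Bob's constraints linear. Related scalings appear in the transmit Wiener filter \cite{Joham}, the quadratic transform \cite{SY} and the Charnes--Cooper transformation \cite{CC}.

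Take scalars $\alpha,\tau,\beta,u\ge0$, a vector $\bv w=[\bv w_x;\bv0]$ and a matrix $\bv Z\in\mathcal N$, subject to
\begin{subequations}\label{e:cone}
\begin{align}
&\re(\bv b\bv w)\ge\tau,\qquad u+\bv b\bv Z\bv b^H\le\tau &&\forall\,\bv b\in\mathcal B,\label{e:ca}\\
&\bv w^H\bv\Phi_l\bv w\le\alpha\,[uP_l-\tr(\bv\Phi_l\bv Z)],\qquad\tr(\bv\Phi_l\bv Z)\le uP_l&&\forall\,l,\label{e:cb}\\
&\begin{bmatrix}\beta&\bv w^H\bv E^H\\ \bv E\bv w&u\bv I+\bv E\bv Z\bv E^H\end{bmatrix}\succeq\bv0&&\forall\,\bv E\in\mathcal U.\label{e:cc}
\end{align}
\end{subequations}
These are linear inequalities, rotated second-order cone constraints and linear matrix inequalities (LMIs). They define a convex cone in all the variables jointly.

\begin{proposition}\label{p:convex}
The region $\mathcal S$ is the set of pairs $(\tau,\beta)$ for which \eqref{e:cone} is feasible with $\alpha=1$. In particular, $\mathcal S$ is convex. Moreover, problem \eqref{e:R} is equivalent to the convex program
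\begin{equation}\label{e:main}
2^{-R}=\min\ \{\alpha+\beta:\ \alpha+\tau=1\text{ and }\eqref{e:cone}\}.
\end{equation}
If $R>0$, every minimizer has $\alpha,u>0$ and gives the globally optimal design
\begin{equation}\label{e:recover}
\bv Q_s=\frac{\bv w\bv w^H}{\alpha u},\qquad\bv Q_n=\frac{\bv Z}{u}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Suppose that \eqref{e:cone} holds with $\alpha=1$. If $u=0$, then \eqref{e:cb} and $\sum_l\bv\Phi_l\succ\bv0$ give $\bv w=\bv0$. Hence $\tau=0$, and $(0,\beta)\in\mathcal S$. If $u>0$, then $\tau>0$, and the design \eqref{e:recover} satisfies \eqref{e:power} by \eqref{e:cb}. By \eqref{e:ca} and the Schur complement of \eqref{e:cc},
\begin{equation}\label{e:sinrs}
\gamma_b=\min_{\bv b}\frac{|\bv b\bv w|^2}{u+\bv b\bv Z\bv b^H}\ge\tau,\qquad
\gamma_e=\max_{\bv E}\bv w^H\bv E^H(u\bv I+\bv E\bv Z\bv E^H)^{-1}\bv E\bv w\le\beta.
\end{equation}
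Thus $(\tau,\beta)\in\mathcal S$.

Conversely, let a design $(\bv Q_s,\bv Q_n)$ attain $(\xi,\eta)\in\mathcal S$. If $\xi=0$, take $u$, $\bv w$ and $\bv Z$ to be zero. Otherwise let $p=\min_{\bv b}\bv b\bv Q_s\bv b^H$, attained at $\bv b_0$, and let $J=\max_{\bv b}\bv b\bv Q_n\bv b^H$. By \eqref{e:assume}, one channel attains both extremes, so $p\ge\xi(1+J)$. Put $\bv v=\bv Q_s\bv b_0^H/\sqrt p$. The Cauchy--Schwarz inequality gives $\bv v\bv v^H\preceq\bv Q_s$. Since $\mathcal B$ is convex, the first-order condition at $\bv b_0$ gives $\re(\bv b\bv v)\ge\sqrt p$ on $\mathcal B$. Now set
\[
u=\frac{\xi}{1+J},\qquad\bv Z=u\bv Q_n,\qquad\bv w=\frac{\xi}{\sqrt p}\,\bv v.
\]
Then \eqref{e:ca} holds with $\tau=\xi$. Also $\xi^2/p\le u$, so $\bv w\bv w^H/u\preceq\bv Q_s$. Decreasing $\bv Q_s$ increases neither the powers nor $\gamma_e$. Hence \eqref{e:cb} and \eqref{e:cc} hold with $\alpha=1$ and $\beta=\eta$.

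Finally, consider \eqref{e:main}. The value $\alpha=0$ is infeasible, since it forces $\bv w=\bv0$ and $\tau=0$. For $\alpha>0$, we divide all the variables by $\alpha$. This shows that $(\alpha,\tau,\beta)$ is feasible in \eqref{e:cone} if and only if $(\xi,\eta)=(\tau/\alpha,\beta/\alpha)\in\mathcal S$. When $\alpha+\tau=1$, we have $\alpha+\beta=(1+\eta)/(1+\xi)$, which proves \eqref{e:main}. If $R>0$, a minimizer has $\tau>0$. Hence $\bv w\ne\bv0$ and $u>0$, and the first part of the proof yields \eqref{e:recover}.
\end{IEEEproof}

It follows that Bob's best SINR is a concave function $\xi(\eta)$ of the bound on Eve's SINR. Therefore every local maximum of $(1+\xi(\eta))/(1+\eta)$, which is the function searched over in \cite{LM13}, is global.

\subsection{Norm-Bounded Mismatch}

For the set \eqref{e:ball}, the infinitely many constraints in \eqref{e:cc} reduce to one. Let $\tilde{\bv E}=[\tilde{\bv H}_e,\tilde{\bv G}_e]$ and $\bv T=[\tilde{\bv E}^H,\ \diag(\epsilon_h\bv I_{N_a},\epsilon_g\bv I_{N_h})]$.

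\begin{proposition}\label{p:sdp}
For the set \eqref{e:ball}, constraint \eqref{e:cc} holds if and only if there are $\mu,\nu\ge0$ with
\begin{equation}\label{e:lmi}
\begin{bmatrix}\beta&\bv w^H\bv T\\ \bv T^H\bv w&\bv T^H\bv Z\bv T+\diag\big((u-\mu-\nu)\bv I_{N_e},\,\mu\bv I_{N_a},\,\nu\bv I_{N_h}\big)\end{bmatrix}\succeq\bv0.
\end{equation}
Suppose also that $\mathcal H_b$ and $\mathcal G_b$ are balls of radii $\delta_h,\delta_g\ge0$, and let $\tilde{\bv b}$ be the center of $\mathcal B$. Put $\bv T_b=[\tilde{\bv b}^H,\ \diag(\delta_h\bv I,\delta_g\bv I)]$. Then \eqref{e:ca} holds if and only if there are $\mu',\nu'\ge0$ with
\begin{equation}\label{e:lmib}
\re(\tilde{\bv b}\bv w)-\delta_h\|\bv w\|\ge\tau,\qquad
\bv T_b^H\bv Z\bv T_b\preceq\diag(\tau-u-\mu'-\nu',\,\mu'\bv I_{N_a},\,\nu'\bv I_{N_h}).
\end{equation}
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{a:sdp}.
\end{IEEEproof}

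Thus \eqref{e:main} is a single SDP, with one copy of \eqref{e:lmi} for each eavesdropper. With $\bv Q_a=\bv0$, it solves the CJ problems of \cite{HS} globally and without ZF, even when all four links are uncertain.

\subsection{Design with a QoS Constraint}

To minimize $\gamma_e$ under the quality-of-service (QoS) constraint $\gamma_b\ge\gamma_t$, we minimize $\beta$ in \eqref{e:cone} with $\alpha=1$ and $\tau=\gamma_t$. This is again one SDP, so the bisection used for this problem in \cite{HS} is not needed. The optimal value is a convex function of $\gamma_t$.

\section{Gap to the Secrecy Capacity}\label{s:cap}

From now on $\bv b$ is known, Alice may send AN, and we allow arbitrary codes. Alice maps a uniform message $M$ stochastically to $\bv x^n$. The Helper generates $\bv z^n$ in any way that is independent of $(M,\bv x^n)$. The power constraints are $\frac1n\sum_i\mathbb E\{\bv t_i^H\bv\Phi_l\bv t_i\}\le P_l$, and $\bv E$ is constant over the block. The compound secrecy capacity $C$ is the supremum of the rates at which both Bob's error probability and $\sup_{\bv E\in\mathcal U}I(M;\bv y_e^n)$ can be made to vanish.

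\subsection{A Universal Bound}

We use a converse of the kind in \cite{KW}. Its useful feature here is that one input covariance must serve against all of Eve's channels. Let $\bv b^\circ=[\bv h_b,\bv0]$, and let $R^\circ$ be the value of \eqref{e:R} with $\bv b$ replaced by $\bv b^\circ$.

\begin{lemma}\label{l:sato}
There is a matrix $\bv K=\diag(\bv K_x,\bv K_z)\succeq\bv0$, with $\tr(\bv\Phi_l\bv K)\le P_l$ for all $l$, such that
\begin{equation}\label{e:sato}
2^C\le1+\frac{(\bv b^\circ-\bv c\bv E)\bv K(\bv b^\circ-\bv c\bv E)^H+\|\bv c-\boldsymbol\theta\|^2}{1-\|\boldsymbol\theta\|^2}
\end{equation}
for all $\bv E\in\mathcal U$ and all row vectors $\bv c,\boldsymbol\theta\in\mathbb C^{1\times N_e}$ with $\|\boldsymbol\theta\|<1$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{a:sato}.
\end{IEEEproof}

\begin{proposition}\label{p:gap}
For every compact $\mathcal U$, we have $R\le C\le\log(1+2^{R^\circ})$. In particular, for DT, and also for CJ with $\bv g_b=\bv0$,
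\begin{equation}\label{e:gap}
0\le C-R\le\log(1+2^{-R})\le1.
\end{equation}
\end{proposition}

\begin{IEEEproof}
By Proposition \ref{p:convex}, an optimal design sends one scalar stream. After matched filtering, each possible Eve sees a scalar Gaussian channel with SNR at most $\gamma_e$. This channel is a degraded version of the one with SNR $\gamma_e$. The scalar Gaussian wiretap channel with SNRs $\gamma_b>\gamma_e$ has secrecy capacity $\log\frac{1+\gamma_b}{1+\gamma_e}$ \cite{LH}, also under strong secrecy \cite{TV}. By data processing, a code for it is secure against all of $\mathcal U$. Hence $C\ge R$.

For the upper bound, take $\bv K$ from Lemma \ref{l:sato} and let $p=\bv b^\circ\bv K\bv b^{\circ H}$. If $p=0$, the choice $\bv c=\boldsymbol\theta=\bv0$ gives $C=0$. Otherwise put
\[
\bv v=\bv K\bv b^{\circ H}/\sqrt p,\qquad\bv Q_s=\bv v\bv v^H,\qquad\bv Q_n=\bv K-\bv v\bv v^H.
\]
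The vector $\bv v$ is supported on Alice's antennas, $\bv Q_n\succeq\bv0$ is block diagonal, and $\bv b^\circ\bv Q_n=\bv0$. This is therefore a feasible design for the channel $\bv b^\circ$, with $\gamma_b=p$. Let $\bv E$ attain its $\gamma_e$, and write $\bv e=\bv E\bv v$ and $\bv\Sigma=\bv I+\bv E\bv Q_n\bv E^H$. With $\boldsymbol\theta=\bv0$, the right side of \eqref{e:sato} is $1+|\sqrt p-\bv c\bv e|^2+\bv c\bv\Sigma\bv c^H$. Choosing $\bv c=\sqrt p\,\bv e^H(\bv\Sigma+\bv e\bv e^H)^{-1}$ gives
\begin{equation}\label{e:refined}
2^C\le1+\frac{p}{1+\bv e^H\bv\Sigma^{-1}\bv e}=1+\frac{\gamma_b}{1+\gamma_e}\le1+2^{R^\circ}.
\end{equation}
\end{IEEEproof}

\subsection{Tightness of the Bound}

The term $1$ in \eqref{e:refined} might look like a loss in the converse. In fact it can be achieved, even with perfect CSI.

\begin{proposition}\label{p:tight}
For every integer $m\ge2$ and every $\delta>0$, there is a DT channel with $N_a=m$, a total power constraint, and $m$ single-antenna eavesdroppers with known channels, for which
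\[
R\le\log(m-1)+\delta\qquad\text{and}\qquad C\ge\log m-\delta.
\]
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{a:tight}.
\end{IEEEproof}

Together with Proposition \ref{p:gap}, this gives channels for which $(2^R,2^C)\to(m-1,m)$. The case $m=2$ shows that the supremum of $C-R$ over DT channels is exactly one bit.

The code replaces independent AN by a structured signal. Each eavesdropper's noiseless observation is confined to its own codebook, Bob decodes all $m$ codewords, and the message is a hash of them. The codewords are coupled as in Marton coding \cite{Marton}. Chia and El Gamal \cite{CE} used Marton coding for secrecy with two legitimate receivers and one eavesdropper, which is the reverse of our configuration.

\subsection{Cooperative Jamming}

If the Helper shares the message and Alice's randomness, the two act as one transmitter and \eqref{e:gap} applies. For an independent Helper, it remains to compare $R^\circ$ with $R$.

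\begin{proposition}\label{p:helper}
Consider \eqref{e:ball} with $N_e=1$, under individual or global power constraints. Let $\tilde{\bv g}_\perp$ be the component of $\gee$ orthogonal to $\bv g_b$, and suppose that $\|\tilde{\bv g}_\perp\|>\epsilon_g$. Then
\[
R\le C\le\log(1+\kappa^22^R),\qquad\kappa=\frac{\|\gee\|-\epsilon_g}{\|\tilde{\bv g}_\perp\|-\epsilon_g}.
\]
\end{proposition}

\begin{IEEEproof}
Take a design that attains $R^\circ$, and let $q=\tr(\bv Q_z)$. Evaluating at $\bv g_e=(1-\epsilon_g/\|\gee\|)\gee$ shows that its worst-case jamming power at Eve is at most $q(\|\gee\|-\epsilon_g)^2$. Replace $\bv Q_z$ by $q\tilde{\bv g}_\perp^H\tilde{\bv g}_\perp/\|\tilde{\bv g}_\perp\|^2$. This signal does not reach Bob, so $\gamma_b$ is unchanged when the true $\bv g_b$ is restored. Its jamming power at Eve is at least $q(\|\tilde{\bv g}_\perp\|-\epsilon_g)^2$. Since $\bv h_e$ and $\bv g_e$ vary independently, $\gamma_e$ grows by a factor of at most $\kappa^2$. Thus $2^{R^\circ}\le\kappa^22^R$, and Proposition \ref{p:gap} applies.
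\end{IEEEproof}

The gap is at most $\log(1+\kappa^2)$, whatever the powers and Alice's channels. Some condition on the Helper is necessary. For $N_a=N_h=N_e=1$ and known nonzero gains, $R$ is bounded in the power. In contrast, structured jamming achieves one half of a secure degree of freedom for almost all real gains \cite{XU}.

\section{Direct Transmission with Spherical Mismatch}\label{s:ball}

We now take the DT model of \cite{HS}, with $N_e=1$, total power $P$, and $\mathcal U=\{\bv h_e:\|\bv h_e-\he\|\le\epsilon\}$.

\subsection{Exact Capacity}

For a unit vector $\wh$, let $A=|\bv h_b\wh|$ and $B=|\he\wh|+\epsilon$. Choose $\wh$ to maximize $f=(1+PA^2)/(1+PB^2)$, with its phase set so that $\bv h_b\wh=A$. If $f>1$, then $\log f$ is the optimal rate without AN, that is, the rate computed by \cite[Prop.~1]{HS}. Put $a_b=A/(1+PA^2)$ and $a_e=B/(1+PB^2)$.

\begin{proposition}\label{p:exact}
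Suppose that $f>1$, and that
\begin{equation}\label{e:cond}
\he\wh\ne0\qquad\text{or}\qquad a_e\|\he\|\le\|a_b\bv h_b-a_e\epsilon\wh^H\|.
\end{equation}
Then $C=R=\log f$.
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{a:exact}.
\end{IEEEproof}

So the robust beamformer achieves capacity whenever it has a positive rate and does not null the estimate. The second alternative in \eqref{e:cond} includes the centered ball $\he=\bv0$, known from \cite{SL}. It also includes channels that have no saddle point.

\subsection{Capacity at High Power}

For $\epsilon>0$, the rate without AN is bounded in $P$, because $B\ge\epsilon$. The capacity behaves differently. Let $\bv h_b\ne\bv0$, and let $b_1$ and $b_2$ be the norms of the components of $\he$ parallel and orthogonal to $\bv h_b$. The condition $b_2>\epsilon$ says that $\mathcal U$ contains no multiple of $\bv h_b$. Under this condition, define
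\[
c_0=\frac{b_1b_2}{b_2^2-\epsilon^2},\qquad r_0=\frac{\epsilon\sqrt{b_1^2+b_2^2-\epsilon^2}}{b_2^2-\epsilon^2},\qquad\Gamma=\frac{\|\bv h_b\|^2}{\big(\sqrt{1+c_0^2}+r_0\big)^2}.
\]

\begin{proposition}\label{p:high}
If $b_2>\epsilon$, then for all $P>0$,
\[
\log(\Gamma P)\le R\le C\le\log\!\Big(1+\Gamma P+\frac{\Gamma}{(b_2-\epsilon)^2}\Big).
\]
In particular, $C=\log(\Gamma P)+O(1/P)$.
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{a:high}.
\end{IEEEproof}

\section{Examples}\label{s:ex}

The first example shows that the ZF constraint can cost an arbitrarily large rate. Let $N_a=N_h=N_e=1$, $g_b\ne0$ and $|\tilde g_e|>\epsilon_g$. ZF silences the Helper, so the rate is at most $\max\{0,R_0\}$, where $R_0=2\log\big(|h_b|/(|\tilde h_e|+\epsilon_h)\big)$. Without ZF, letting $Q_z\to\infty$ and $Q_x/Q_z\to\infty$ gives a rate that tends to $R_0+2\log\big((|\tilde g_e|-\epsilon_g)/|g_b|\big)$. This is unbounded as $g_b\to0$.

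Next, let $\he\ne\bv0$ be orthogonal to $\bv h_b$, with $\|\bv h_b\|>\epsilon>0$. Then $\wh=\bv h_b^H/\|\bv h_b\|$, and Proposition \ref{p:exact} gives
\[
C=\log\frac{1+P\|\bv h_b\|^2}{1+P\epsilon^2}\qquad\text{whenever}\qquad\epsilon\|\he\|\,(1+P\|\bv h_b\|^2)\le\|\bv h_b\|^2-\epsilon^2.
\]
Every fixed $\bv h_e\in\mathcal U$ has a strictly larger secrecy capacity. This is clear if $|\bv h_e\wh|<\epsilon$. If $|\bv h_e\wh|=\epsilon$, a small tilt of the beam lowers Eve's gain to first order and Bob's gain only to second order. Hence there is no saddle point.

Finally, $C$ can exceed $R$ for a single ball. Let $\bv h_b=[1,0]$ and $\he=[0,b_2]$ with $b_2>\epsilon>0$. Then $\Gamma=(1+r_0)^{-2}$, and $\mathcal U$ contains the two channels $\omega[\pm r_0,1]$, where $\omega=(b_2^2-\epsilon^2)/b_2$. Consider any design, with signal power $p$ and AN power $J$ at Bob. Summing the signal powers and the noise powers over these two channels gives
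\[
\gamma_e\ge\frac{r_0^2p}{\omega^{-2}+r_0^2J+P}.
\]
For $P=r_0^2-\omega^{-2}>0$, the right side equals $\gamma_b$, so $R=0$. However, Alice may use power $e/\Gamma$ during a fraction $\Gamma P/e$ of the time. Proposition \ref{p:high} then gives $C\ge\Gamma P(\log e)/e$, which tends to $(\log e)/e>0.53$ as $r_0,\omega\to\infty$. Thus the supremum of $C-R$ over single balls lies between $0.53$ and $1$ bit.

\section{Conclusions}\label{s:con}

We showed that the worst-case joint design of a beamformer, jamming covariances and a power allocation is a convex problem, and a single SDP for norm-bounded mismatch. For direct transmission, the resulting rate is within $\log(1+2^{-R})$ of the compound secrecy capacity, and the worst gap over all channels is exactly one bit. For spherical mismatch, we found the capacity under condition \eqref{e:cond} and up to $O(1/P)$ at high power. The exact capacity for the remaining balls is still open, as is the capacity with an independent helper. We also do not know whether convexity persists when Alice sends AN over an uncertain channel to Bob.

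\appendices

\section{Proof of Proposition \ref{p:sdp}}\label{a:sdp}

We use the complex $\mathcal S$-lemma with two constraints \cite{FY,BE}. Let $\bv A_0,\bv A_1,\bv A_2$ be Hermitian, and suppose that $\bv f^H\bv A_1\bv f>0$ and $\bv f^H\bv A_2\bv f>0$ for some $\bv f$. Then $\bv f^H\bv A_0\bv f\ge0$ for all complex $\bv f$ with $\bv f^H\bv A_1\bv f\ge0$ and $\bv f^H\bv A_2\bv f\ge0$ if and only if $\bv A_0\succeq\mu\bv A_1+\nu\bv A_2$ for some $\mu,\nu\ge0$.

Constraint \eqref{e:cc} states that
\begin{equation}\label{e:scalar}
|\bv r^H\bv E\bv w|^2\le\beta\,(u\|\bv r\|^2+\bv r^H\bv E\bv Z\bv E^H\bv r)\qquad\forall\,\bv r\in\mathbb C^{N_e},\ \bv E\in\mathcal U.
\end{equation}
For fixed $\bv r\neq\bv0$, the vector $\bv E^H\bv r$ ranges exactly over the vectors $\bv T\bv f$ with $\bv f=[\bv r;\bv f_h;\bv f_g]$ and $\|\bv f_h\|,\|\bv f_g\|\le\|\bv r\|$. Indeed, each such vector is obtained from $\bv\Delta_h=\epsilon_h\bv r\bv f_h^H/\|\bv r\|^2$ and $\bv\Delta_g=\epsilon_g\bv r\bv f_g^H/\|\bv r\|^2$, and the two matrix norms agree on these rank-one matrices.

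For $\beta>0$, apply the lemma with
\[
\bv A_0=\bv T^H(\bv Z-\bv w\bv w^H/\beta)\bv T+\diag(u\bv I,\bv0,\bv0),
\]
$\bv A_1=\diag(\bv I,-\bv I,\bv0)$ and $\bv A_2=\diag(\bv I,\bv0,-\bv I)$. The point $[\bv r;\bv0;\bv0]$ is strictly feasible. The resulting inequality is the Schur complement of \eqref{e:lmi}.

For $\beta=0$, condition \eqref{e:scalar} says that $\bv f^H\bv T^H\bv w=0$ on a set with nonempty interior, that is, $\bv T^H\bv w=\bv0$. This is necessary for \eqref{e:lmi}, and it is sufficient with $\mu=\nu=0$.

The first inequality in \eqref{e:lmib} is obtained by minimizing $\re(\bv b\bv w)$ over $\mathcal B$. The second follows from the same lemma with $N_e=1$ and $\bv A_0=\diag(\tau-u,\bv0,\bv0)-\bv T_b^H\bv Z\bv T_b$.

\section{Proof of Lemma \ref{l:sato}}\label{a:sato}

Take codes of increasing length $n$ whose rates $R_n$ tend to $C$, with vanishing error probability and leakage. Let $\bv K_n$ be the time average of the covariance matrices of the $\bv t_i$. It is block diagonal, because $\bv x^n$ and $\bv z^n$ are independent, and it satisfies $\tr(\bv\Phi_l\bv K_n)\le P_l$. After passing to a subsequence, we have $\bv K_n\to\bv K$.

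Fix $\bv E$, $\bv c$ and $\boldsymbol\theta$. Error probability and leakage depend only on the marginal channels. We may therefore take $n_b=\boldsymbol\theta\bv n_e+\sqrt{1-\|\boldsymbol\theta\|^2}\,n'$, with independent $n'\sim\mathcal{CN}(0,1)$.

Let $y'=\bv b^\circ\bv t+n_b$. Since $y_b=y'+\bv g_b\bv z$ and $\bv z^n$ is independent of $(M,y'^n)$, we have $I(M;y_b^n)\le I(M;y'^n)$. By Fano's inequality and secrecy,
\begin{align*}
nR_n-o(n)&\le I(M;y'^n)-I(M;\bv y_e^n)\le I(M;y'^n\,|\,\bv y_e^n)\le I(\bv t^n;y'^n\,|\,\bv y_e^n)\\
&\le\sum_{i=1}^nh(y'_i-\bv c\bv y_{e,i})-n\log\big[\pi e(1-\|\boldsymbol\theta\|^2)\big].
\end{align*}
The average variance of $y'_i-\bv c\bv y_{e,i}$ is
\[
(\bv b^\circ-\bv c\bv E)\bv K_n(\bv b^\circ-\bv c\bv E)^H+\|\bv c-\boldsymbol\theta\|^2+1-\|\boldsymbol\theta\|^2.
\]
The Gaussian entropy bound and Jensen's inequality now give \eqref{e:sato} in the limit.

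\section{Proof of Proposition \ref{p:tight}}\label{a:tight}

We first prove a coding lemma for DT with total power $P$. The proof follows the random binning method of \cite{YAG}. For a random vector $U=(U_1,\dots,U_m)$, let $D(U)$ be the relative entropy of its law with respect to the product of its marginals.

\begin{lemma}\label{l:bin}
Let $U$ have a finite alphabet, and let $\bv x=\bv x(U)$ satisfy $\mathbb E\|\bv x\|^2<P$. Suppose that there are $m$ eavesdroppers, and that the output of the $k$th depends on the input only through $U_k$. Then
\[
C\ge\min_k\sum_{j\ne k}I(U_j;y_b)-D(U).
\]
\end{lemma}

\begin{IEEEproof}
Let $R'>0$ be smaller than the right side, and let $\delta>0$ be small. Draw $U^n$ i.i.d., and let $y_b^n$ be the corresponding output. Using independent, uniformly random maps, define a bin index $F_j=\phi_j(U_j^n)$ with $\lceil2^{n(H(U_j|y_b)+\delta)}\rceil$ values for each $j$. In the same way, define $M=\phi_0(U^n)$ with values in a set $\mathcal M$ of size $\lceil2^{nR'}\rceil$. Write $F=(F_1,\dots,F_m)$. By the Slepian--Wolf theorem \cite{SW}, each $U_j^n$ can be recovered from $(F_j,y_b^n)$ with vanishing average error probability. Hence so can $M$, from $(F,y_b^n)$.

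Fix $k$. Given $U_k^n$, the index $F_k$ is determined. Thus $F$ takes at most
\[
\Lambda=2^{n(\sum_{j\ne k}H(U_j|y_b)+m\delta)}
\]
values for large $n$. Outside an event of exponentially small probability $\varepsilon_n$, the conditional probability of $U^n$ given $U_k^n$ is at most $\pi_n=2^{-n(H(U|U_k)-\delta)}$.

Consider the total variation distance between the law of $(M,U_k^n,F)$ and the law in which $M$ is uniform and independent of $(U_k^n,F)$. Its average over $\phi_0$ is at most $\varepsilon_n+\sqrt{|\mathcal M|\Lambda\pi_n}$. This is the leftover hash bound. To see it, discard the exceptional event and condition on $U_k^n$. The probabilities of the $|\mathcal M|\Lambda$ values of $(M,F)$ then have variances summing to at most $\pi_n$, and the Cauchy--Schwarz inequality applies. Since
\[
H(U|U_k)-\sum_{j\ne k}H(U_j|y_b)=\sum_{j\ne k}I(U_j;y_b)-D(U)>R',
\]
the distance is exponentially small when $\delta$ is small enough.

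Choose $P'$ with $\mathbb E\|\bv x\|^2<P'<P$. By Markov's inequality, we can fix the maps and a value of $F$ such that three properties hold conditionally on that value. The decoding error probability vanishes, the probability that the empirical power exceeds $P'$ vanishes, and the above distances are exponentially small for all $k$.

To send a uniform message, Alice draws $U^n$ from its conditional law given that message and the fixed value of $F$. She sends an arbitrary sequence if the conditioning event has probability zero. This changes the joint law by an exponentially small amount in total variation. The code is therefore reliable. It meets the power constraint for large $n$, because the inputs are bounded. Finally, the law of $(M,U_k^n)$ is exponentially close to a product law and $\log|\mathcal M|=O(n)$, so $I(M;U_k^n)\to0$ for each $k$. Data processing completes the proof.
\end{IEEEproof}

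We now construct the channel. Let $\bv V$ be a real $m\times(m-1)$ matrix with orthonormal columns orthogonal to the all-ones vector $\bv1$, and let $\bv v_k$ be its $k$th row. For large $\Omega$, set
\[
\bv h_b=[\Omega,\bv0],\qquad\bv h_{e,k}=\Omega\,[\Omega,\bv v_k],\qquad P=m(m-1)+2/\Omega.
\]

To bound $R$, note that
\[
\sum_k\bv h_{e,k}^H\bv h_{e,k}=\Omega^2\big(m\bv h_b^H\bv h_b+\diag(0,\bv I)\big).
\]
Consider any Gaussian design, with signal power $p$ and AN power $J$ at Bob. The largest of the $m$ eavesdropper SINRs is at least the sum of their numerators divided by the sum of their denominators. With $\zeta=\Omega^{-2}+P/m\ge1$, this gives
\[
\gamma_e\ge\frac{\Omega^2mp}{m+\Omega^2(mJ+P)}=\frac{p}{\zeta+J}\ge\frac{\gamma_b}{\zeta}.
\]
Hence $R\le\log\zeta$, which tends to $\log(m-1)$ as $\Omega\to\infty$.

To bound $C$, write $\bv x=[x_0;\bv x_1]$, $S=\Omega x_0$ and $U=S\bv1+\bv V\bv x_1$. The map $\bv x\mapsto U$ is a linear bijection. Bob receives $S+n_b$, and the $k$th eavesdropper receives $\Omega U_k$ plus noise. Take independent $S\sim\mathcal{CN}(0,\Omega)$ and $\bv x_1\sim\mathcal{CN}(\bv0,m\bv I)$. Then $\mathbb E\|\bv x\|^2=m(m-1)+1/\Omega<P$. The covariance of $U$ is $m\bv I+(\Omega-1)\bv1\bv1^T$, with determinant $m^m\Omega$. Therefore
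\[
D(U)=\log\frac{(\Omega+m-1)^m}{m^m\Omega},\qquad I(U_j;y_b)=\log\frac{(\Omega+m-1)(\Omega+1)}{m\Omega+m-1}.
\]

Quantize each $U_j$ separately, with finite quantizers that converge in mean square, and transmit the input corresponding to the quantized vector. The power converges. By data processing, $D(U)$ does not increase, and mutual information is lower semicontinuous under weak convergence. Lemma \ref{l:bin} thus gives
\[
C\ge(m-1)I(U_1;y_b)-D(U)=(m-1)\log\frac{\Omega+1}{m\Omega+m-1}+\log\frac{m^m\Omega}{\Omega+m-1}.
\]
The right side tends to $\log m$ as $\Omega\to\infty$.

\section{Proof of Proposition \ref{p:exact}}\label{a:exact}

Since $\log f\le R\le C$, it suffices to show that $2^C\le f$. We have $A>B$, so $\lambda=a_bA-a_eB>0$.

Let $\mathcal D=\{\sigma\in\mathbb C:|\sigma|\le1,\ \sigma\he\wh=|\he\wh|\}$. The derivative of $|\he\bv w|$ at $\wh$ in the direction $\bv v$ is $\max_{\sigma\in\mathcal D}\re(\sigma\he\bv v)$. The optimality of $\wh$ on the unit sphere therefore gives
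\[
\min_{\sigma\in\mathcal D}\re\big[(a_b\bv h_b-a_e\sigma\he)\bv v\big]\le0\qquad\text{whenever }\re(\wh^H\bv v)=0.
\]
As $\mathcal D$ is compact and convex, the separation theorem gives $\sigma\in\mathcal D$ for which $a_b\bv h_b-a_e\sigma\he$ is a real multiple of $\wh^H$. Multiplying by $\wh$ identifies the multiple, and we obtain
\begin{equation}\label{e:kkt}
a_b\bv h_b-a_e(\sigma\he+\epsilon\wh^H)=\lambda\wh^H.
\end{equation}

Write $\sigma=(\sigma_++\sigma_-)/2$ with $|\sigma_\pm|=1$, so that $|\sigma_\pm-\sigma|^2=1-|\sigma|^2$. Each $\bv h_\pm=\sigma_\pm\he+\epsilon\wh^H$ is a unit multiple of a channel in $\mathcal U$. Lemma \ref{l:sato} applies to it, because the phase can be absorbed into $\bv c$ and $\boldsymbol\theta$. By \eqref{e:kkt},
\[
\bv d_\pm:=a_b\bv h_b-a_e\bv h_\pm=\lambda\wh^H-a_e(\sigma_\pm-\sigma)\he.
\]
We claim that
\begin{equation}\label{e:avg}
\tfrac12(\bv d_+^H\bv d_++\bv d_-^H\bv d_-)=\lambda^2\wh\wh^H+a_e^2(1-|\sigma|^2)\he^H\he\preceq\lambda^2\bv I.
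\end{equation}
If $\he\wh\ne0$, then $|\sigma|=1$ and the claim is clear. If $\he\wh=0$, the two terms act on orthogonal subspaces, and \eqref{e:kkt} gives
\[
\|a_b\bv h_b-a_e\epsilon\wh^H\|^2=\lambda^2+a_e^2|\sigma|^2\|\he\|^2.
\]
Condition \eqref{e:cond} then says that $a_e^2(1-|\sigma|^2)\|\he\|^2\le\lambda^2$, which proves the claim.

Apply \eqref{e:sato} to $\bv h_+$ and $\bv h_-$ with $\theta=B/A$ and $c=a_e/a_b=\theta f$, so that $\bv h_b-c\bv h_\pm=\bv d_\pm/a_b$. Averaging the two inequalities, and using \eqref{e:avg} and $\tr(\bv K)\le P$, gives
\[
2^C\le1+\frac{P\lambda^2/a_b^2+\theta^2(f-1)^2}{1-\theta^2}.
\]
Now $\lambda/a_b=A(1-\theta^2)/(1+PB^2)$ and $f-1=PA^2(1-\theta^2)/(1+PB^2)$. The two terms in the numerator are therefore $(f-1)(1-\theta^2)$ times $1/(1+PB^2)$ and $PB^2/(1+PB^2)$, respectively. Hence $2^C\le f$.

\section{Proof of Proposition \ref{p:high}}\label{a:high}

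Choose coordinates and phases so that $\bv h_b=\|\bv h_b\|[1,0,\dots,0]$ and $\he=[b_1,b_2,0,\dots,0]$. Every $\bv h_e\in\mathcal U$ has $|h_{e,2}|\ge b_2-\epsilon>0$. A value $\chi$ of the ratio $h_{e,1}/h_{e,2}$ occurs if and only if the complex line through $[\chi,1]$ is within distance $\epsilon$ of $[b_1,b_2]$. This means $|b_1-\chi b_2|^2\le\epsilon^2(1+|\chi|^2)$, or equivalently $|\chi-c_0|\le r_0$. Each such value is attained by a channel supported on the first two coordinates.

For the lower bound, send a signal of power $P_1$ along $[1,-c_0,0,\dots,0]^T$ and AN of power $P_2$ on the second coordinate, with $(1+c_0^2)P_1+P_2=P$. Then $\gamma_b=\|\bv h_b\|^2P_1$ and $\gamma_e\le r_0^2P_1/P_2$, so
\[
2^R\ge\frac{\|\bv h_b\|^2}{1/P_1+r_0^2/P_2}.
\]
The supremum of the right side over $P_1,P_2>0$ is $\Gamma P$.

For the upper bound, we may assume $C>0$ and use the design in \eqref{e:refined}. It has a beamformer $\bv v$ with $v_1\ne0$, and the first row and column of $\bv Q_n$ vanish. Put $P_1=|v_1|^2$, $c'=-v_2/v_1$, $P_2=(\bv Q_n)_{22}$ and $N_0=(b_2-\epsilon)^{-2}$. Then $(1+|c'|^2)P_1+P_2\le P$.

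Choose $\chi$ in the disc with $|\chi-c'|=r_0+|c_0-c'|$. The corresponding channel gives $\gamma_e\ge|\chi-c'|^2P_1/(P_2+N_0)$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1{P_1}+\frac{|\chi-c'|^2}{P_2+N_0}\Big)(P+N_0)\ge\big(\sqrt{1+|c'|^2}+|c_0-c'|+r_0\big)^2\ge\big(\sqrt{1+c_0^2}+r_0\big)^2.
\]
Thus $\gamma_b/(1+\gamma_e)\le\Gamma(P+N_0)$, and \eqref{e:refined} completes the proof.

\end{document}
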